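\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,geometry,parskip}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[square,semicolon]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\gmms}{\textsc{gmms}}
\newcommand{\efo}{\textsc{ef1}}
\newcommand{\efx}{\textsc{efx}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pool}{\mathcal{P}}

\title{A Short Proof of the Golden-Ratio Guarantee for\\ Groupwise Maximin Share Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents with additive valuations. Amanatidis, Korfiati, Markakis and Santorinaios proved that their Match-Draft-and-Eliminate algorithm finds, in polynomial time, an allocation that is $(\phi-1)$-\gmms, \efo, and $(\phi-1)$-\efx, where $\phi$ is the golden ratio. We give a short, self-contained proof of this theorem. The original analysis repeatedly deletes goods and agents, builds a new allocation on what is left, and bounds its value by a case analysis. We instead put a price on each good and look at the cheapest part of a maximin partition. Three one-line inequalities bound the value of that part. The argument also recovers the algorithm's guarantee for a fixed number of agents, and it extends the main theorem from the maximin share to the AnyPrice share.
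\end{abstract}

\section{Introduction}

When goods cannot be split, proportionality and envy-freeness may be impossible, and one turns to relaxations. On the side of envy, these include \emph{envy-freeness up to one good} (\efo) \citep{LMMS04,Budish11} and \emph{up to any good} (\efx) \citep{CKMPSW19}. On the side of shares, the usual benchmark is the \emph{maximin share} \citep{Budish11}, the value of the worst part in an agent's best partition of the goods. \citet{BBMN18} proposed to impose this benchmark inside every group of agents, on the goods which that group has received. The resulting notion is \emph{groupwise maximin share fairness} (\gmms).

For additive valuations, \citet{AKMS26} raised the achievable \gmms{} factor from $4/7$ to $\phi-1\approx0.618$, where $\phi=(1+\sqrt5)/2$. Their algorithm, Match-Draft-and-Eliminate, also guarantees \efo{} and $(\phi-1)$-\efx. The algorithm is simple, and our aim is to give it an equally simple analysis.

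\noindent\textbf{Our Contributions.}
\begin{itemize}[leftmargin=20pt,itemsep=3pt]
\item We reprove the main theorem of \citet{AKMS26}, for the same algorithm and with all three guarantees (Theorem~\ref{thm:main}). The only outside result we need is that the assignment problem is solvable in polynomial time.
\item A few more lines give their sharper factor for a fixed number of agents (Theorem~\ref{thm:fixed}).
\item Without any change, the proof shows that every agent receives a $\phi-1$ fraction of her \emph{AnyPrice share} within every group (Corollary~\ref{cor:aps}). This benchmark is at least the maximin share.
\end{itemize}

\noindent\textbf{Technical Considerations.}
Consider an agent whose bundle is worth $1$ to her. If she valued every bundle at most $\phi$, averaging would finish the proof. However, a bundle with one good may be worth any amount, and a bundle with two goods may be worth up to $2$. \citet{AKMS26} handle these by shrinking the instance. They remove singleton bundles, and then repeatedly remove an agent together with two ``problematic'' goods that share a part of a maximin partition. They reassemble the surviving goods into a virtual allocation. Finally, they bound its value in terms of the numbers of bundles of three kinds, with cases according to the signs of the coefficients.

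We leave the instance as it is. We price the goods so that no bundle exceeds a common budget, and the agent's own bundle stays strictly below it. Every partition then has a part that costs less than the budget. Each good whose price differs from its value costs at least half the budget, so this part contains at most one such good, and its value can be read off. This replaces the deletions, the monotonicity lemma behind them, the virtual allocation, and the optimization. It also treats agents with and without a second pick together.

\noindent\textbf{Related Work.}
\citet{BBMN18} obtained $1/2$-\gmms{} allocations, and \citet{AMN20} and \citet{CKMS21} reached $4/7$. Match-Draft-and-Eliminate combines the algorithms of \citet{AMN20} and \citet{FHLSY21}. We keep two ingredients of its original analysis: the exchange argument for the initial matching (Lemma~\ref{lem:match}), and the sorting of bundles by when they received their last good (Lemma~\ref{lem:types}). The \efx{} step is the standard one \citep{AMN20,MS23}. The \gmms{} bound does not follow from it, since even exact \efx{} ensures only a $10/17$ fraction of the maximin share \citep{Qin26}.

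\noindent\textit{Weights and prices.}
Weighting arguments are classical in bin packing \citep{JDUGG74}, and bounding a share by prices is the idea behind the AnyPrice share of \citet{BEF21}. The closest work is that of \citet{AKS26}, who compute allocations that are $2/3$-\gmms{} and \efo. They also compare the weights of bundles and of parts with a common bound, so that principle is not new here, even for \gmms. Their factor is better than $\phi-1$, but their theorem concerns a different algorithm and includes no \efx{} guarantee. It also rests on a more elaborate first phase, which repeatedly recomputes a matching in a market with auxiliary goods. Our contribution is a set of prices that works directly for Match-Draft-and-Eliminate, and the short proof that results.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. A \emph{partial allocation} $\cA=(A_1,\dots,A_n)$ consists of disjoint bundles, and its \emph{pool} $\pool(\cA)$ is the set of goods in no bundle. An \emph{allocation} has an empty pool. We assume $|M|\ge2n$. Otherwise we add goods that everyone values at zero and discard them at the end, which preserves all the guarantees below.

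A \emph{matching} $\cF$ gives each agent $i$ one good $f_i$, with all the $f_i$ distinct. It is \emph{NSW-maximizing} if it maximizes the number of agents with positive value and, subject to this, the product of the positive values. Finding one is an assignment problem: replace zeros by a sufficiently small positive number and maximize the product. It therefore takes polynomial time; see also \citet{FHLSY21}.\footnote{If all agents can be matched to goods of positive value, we simply maximize $\prod_i v_i(f_i)$. \citet{AKMS26} set aside the agents that the matching does not serve. We keep them in the run, because Definition~\ref{def:envy} also allows the removal of a good of value zero, so \efx{} must be checked for these agents too.}

\subsection{Share-based fairness notions}

\begin{definition}
For $X\subseteq M$, the \emph{$k$-maximin share} $\mu_i(k,X)$ is the maximum of $\min_t v_i(Q_t)$ over all partitions $(Q_1,\dots,Q_k)$ of $X$ into possibly empty parts. An allocation $\cA$ is \emph{$\alpha$-\gmms} if $v_i(A_i)\ge\alpha\,\mu_i(n',M')$ whenever $i\in N'\subseteq N$, where $n'=|N'|$ and $M'=\bigcup_{j\in N'}A_j$.
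\end{definition}

The symbols $n'$ and $M'$ keep this meaning whenever a group $N'$ is fixed.

\subsection{Envy-based fairness notions}

\begin{definition}\label{def:envy}
An allocation $\cA$ is \emph{\efo} if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$. It is \emph{$\alpha$-\efx} if $v_i(A_i)\ge\alpha\,v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$.
\end{definition}

For $\theta\ge1$, agent $i$ \emph{$\theta$-envies} agent $j$ if $v_i(A_j)>\theta\,v_i(A_i)$. When $\theta=1$ we say that she \emph{envies} $j$. The \emph{envy graph} $G_\cA$ has an edge $i\to j$ whenever $i$ envies $j$.

\emph{Envy-Cycle-Elimination} \citep{LMMS04} completes a partial allocation by giving the goods of the pool, one at a time, to an agent whom nobody envies. While there is no such agent, it takes a cycle of the envy graph and gives each agent on it the bundle of her successor. We use the following standard facts, whose proof is recalled in Appendix~\ref{app:ece}.

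\begin{lemma}[\citealp{LMMS04}]\label{lem:ece}
Started from $\cS$, Envy-Cycle-Elimination returns in polynomial time an allocation $\cA$ with $v_i(A_i)\ge v_i(S_i)$ for all $i$. Each bundle $B$ of $\cA$ is either a bundle of $\cS$, possibly with a new owner, or has \emph{grown}. In the latter case it contains a good $g\in\pool(\cS)$ with $v_i(B\setminus\{g\})\le v_i(A_i)$ for all $i$.
\end{lemma}

\section{The Algorithm and a Short Proof of the $(\phi-1)$-\gmms{} Guarantee}

Algorithm~\ref{alg:main} is the algorithm of \citet{AKMS26}. Its parameter is a number $\theta\ge1$, and ties may be broken arbitrarily. Every agent counts as reachable from herself. The order in line~\ref{line:order} exists by Lemma~\ref{lem:match}(a) below.

\begin{algorithm}[ht]
\DontPrintSemicolon
Compute an NSW-maximizing matching $\cF$, with goods $f_1,\dots,f_n$\;
Let $R$ consist of the agents that cannot be reached in $G_\cF$ from any $\theta$-envied agent\;
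Order $R$ so that $i$ precedes $j$ whenever $i\to j$ is an edge of $G_\cF$\label{line:order}\;
In this order, each $i\in R$ picks her favorite unallocated good $s_i$\;
Define $\cS$ by $S_i=\{f_i,s_i\}$ for $i\in R$ and $S_i=\{f_i\}$ for $i\notin R$\;
\Return the allocation $\cA$ that Envy-Cycle-Elimination produces from $\cS$\;
\caption{Match-Draft-and-Eliminate$(N,M,\theta)$}\label{alg:main}
\end{algorithm}

\begin{theorem}[\citealp{AKMS26}, Theorem 2]\label{thm:main}
With $\theta=\phi$, Algorithm~\ref{alg:main} runs in polynomial time, and its output is $(\phi-1)$-\gmms, \efo, and $(\phi-1)$-\efx.
\end{theorem}

We first record what the optimality of $\cF$ gives. We then describe the final bundles as one agent sees them, and lastly we price the goods.

\begin{lemma}\label{lem:match}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item The graph $G_\cF$ is acyclic.
\item For every agent $i$ and every $g\in\pool(\cF)$, we have $v_i(g)\le v_i(f_i)$.
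\item For every $i\notin R$ and every $g\in\pool(\cF)$, we have $v_i(g)\le v_i(f_i)/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
No rematching of a set of agents, with the others keeping their goods, can strictly increase the product of their values. Such a change would leave all of them with positive value. It would thus raise either the number of positive values or, with that number unchanged, their product.

Rotating the goods along an envy cycle would be such a change, and so would replacing $f_i$ by a better good from the pool. This proves (a) and (b).

For (c), take a path $j_0\to j_1\to\dots\to j_r=i$ in $G_\cF$ in which $j_0$ $\theta$-envies $j_1$. Its vertices are distinct by (a). Give $g$ to $i$, and give every other agent on the path the good of her successor. If $v_i(g)>v_i(f_i)/\theta$, the new values strictly exceed the old ones multiplied by $\theta,1,\dots,1,1/\theta$, respectively. So the product strictly increases, a contradiction.
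\end{proof}

For the next two lemmas, fix an agent $i$ and write
\[
v=v_i,\qquad a=v(A_i),\qquad
y=\begin{cases}v(s_i)&\text{if } i\in R,\\ a/\theta&\text{if } i\notin R.\end{cases}
\]
Note that $y\le a$ in both cases.

\begin{lemma}[Four types of bundles]\label{lem:types}
Every bundle $B$ of $\cA$ is of at least one of the following types:
\begin{itemize}[leftmargin=20pt,itemsep=1pt]
\item a \emph{singleton}: $|B|=1$;
\item a \emph{light bundle}: some $g\in B$ has $v(g)\le y$ and $v(B\setminus\{g\})\le a$;
\item a \emph{late pair}: $B=\{f,s\}$ with $v(f)\le\theta a-y$ and $v(s)\le y$;
\item an \emph{early pair}: $B=\{f,s\}$ with $v(f)\le a-y$ and $v(s)\le a-y$.
\end{itemize}
If $i\notin R$, the first two types suffice. If $i\in R$, then $y\le a/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ece}, a bundle that is not a singleton has either grown or equals $\{f_j,s_j\}$ for some $j\in R$.

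Suppose $i\notin R$. Since $v(f_i)\le a$, Lemma~\ref{lem:match}(c) shows that every good of $\pool(\cF)$ is worth at most $y$. Hence grown bundles are light. For $j\in R$ there is no edge $i\to j$ in $G_\cF$, as $j$ would then be reachable from a $\theta$-envied agent too. So $v(f_j)\le v(f_i)\le a$, and $\{f_j,s_j\}$ is light as well.

Suppose $i\in R$. Lemmas~\ref{lem:match}(b) and~\ref{lem:ece} give $y\le v(f_i)\le a-y$, so $y\le a/2$. Every good that was available at $i$'s turn is worth at most $y$, so grown bundles are light. Now consider $\{f_j,s_j\}$.
\begin{itemize}[leftmargin=20pt,itemsep=1pt]
\item If $j=i$ or $j$ picked after $i$, then $v(s_j)\le y$. No agent of $R$ is $\theta$-envied in $\cF$, so $v(f_j)\le\theta\,v(f_i)\le\theta a-y$. This is a late pair.
\item If $j$ picked before $i$, then $v(f_j)\le v(f_i)$ by line~\ref{line:order}, and $v(s_j)\le v(f_i)$ by Lemma~\ref{lem:match}(b). This is an early pair.\qedhere
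\end{itemize}
\end{proof}

The next lemma contains the whole argument about maximin shares.

\begin{lemma}[The cheapest part]\label{lem:price}
If $\theta\ge3/2$ and $y\le(\theta-1)a$, then $\mu_i(n',M')\le\theta a$ for every group $N'$ containing $i$.
\end{lemma}

\begin{proof}
Suppose not. The inequalities of Lemma~\ref{lem:types} are homogeneous, so we may scale $v$, together with $a$ and $y$, to make $\mu_i(n',M')=\theta$. Then $y\le a<1$ and $1+y\le\theta$.

Fix a type for each bundle $A_j$ with $j\in N'\setminus\{i\}$, and \emph{mark} and price the following goods in these bundles.
\begin{center}
\begin{tabular}{lcc}
\toprule
Marked good & Value at most & Price\\
\midrule
the good of a singleton & (no bound) & $1+y$\\
the good $f$ of a late pair & $\theta-y$ & $1$\\
each good of an early pair & $1-y$ & $(1+y)/2$\\
\bottomrule
\end{tabular}
\end{center}
Every other good of $M'$, including those of $A_i$, is priced at its value.

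A bundle of any of the four types costs at most $1+y$, and $A_i$ costs $a<1+y$. So $M'$ costs less than $n'(1+y)$. Hence a partition attaining $\mu_i(n',M')$ has a part $Q$ that costs less than $1+y$.

Every marked good costs at least $(1+y)/2$. Thus $Q$ contains at most one marked good, and it cannot be the good of a singleton. Since the remaining goods of $Q$ are worth exactly what they cost,
\[
v(Q)<\begin{cases}
1+y\le\theta&\text{if $Q$ has no marked good,}\\[2pt]
(\theta-y)+y=\theta&\text{if its marked good is from a late pair,}\\[2pt]
(1-y)+\frac{1+y}{2}\le\frac32\le\theta&\text{if its marked good is from an early pair.}
\end{cases}
\]
This contradicts $v(Q)\ge\mu_i(n',M')=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\phi$ and fix an agent $i$. Since $1/2<1/\phi=\phi-1$, we have $y\le(\phi-1)a$ whether or not $i\in R$. Lemma~\ref{lem:price} now gives the \gmms{} guarantee.

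The two envy guarantees follow from Lemma~\ref{lem:types}, and both are trivial for singletons. Removing $g$ from a light bundle, or $f$ from a pair, leaves value at most $a$. This is \efo. A light bundle is worth at most $a+y\le\phi a$ in total, and each good of a pair is worth at most $\phi a$. So removing any good leaves value at most $\phi a$, which is $(\phi-1)$-\efx.

Finally, the algorithm consists of an assignment problem, a graph search, a topological sort, at most $n$ picks, and Envy-Cycle-Elimination. All of these take polynomial time. Comparisons with $\phi$ can be made exactly, since for $u,w\ge0$ we have $u>\phi w$ if and only if $u^2>uw+w^2$.
\end{proof}

Lowering $\theta$ gives the refinement for a fixed number of agents.

\begin{theorem}[\citealp{AKMS26}, Theorem 3]\label{thm:fixed}
For $n\ge2$ and $\theta=\max\bigl\{\frac32,\frac{1+\sqrt{5-4/n}}{2}\bigr\}$, the output of Algorithm~\ref{alg:main} is $\frac1\theta$-\gmms, where $\frac1\theta=\min\bigl\{\frac23,\frac{\sqrt{5n^2-4n}-n}{2n-2}\bigr\}$.
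\end{theorem}

\begin{proof}
For $i\in R$ we have $y\le a/2\le(\theta-1)a$, so Lemma~\ref{lem:price} applies. For $i\notin R$ we average, as in the original proof. Suppose $n'-\ell$ of the other agents in $N'$ hold singletons. In any partition of $M'$ into $n'$ parts, at least $\ell$ parts avoid their goods. These parts lie in the union of $A_i$ and $\ell-1$ light bundles, which is worth at most $\ell a+(\ell-1)a/\theta$. Therefore
\[
\mu_i(n',M')\le\Bigl(1+\frac{1-1/n}{\theta}\Bigr)a\le\theta a,
\]
where the last step uses $\theta^2-\theta\ge1-1/n$.
\end{proof}

The prices also bound a larger benchmark. The \emph{AnyPrice share} \citep{BEF21} with entitlement $1/k$ is
\[
\mathrm{APS}_i(k,X)=\min_{p}\ \max\{v_i(Q):Q\subseteq X,\ p(Q)\le p(X)/k\},
\]
where $p$ ranges over nonnegative additive prices on $X$. It is at least $\mu_i(k,X)$, because the cheapest part of any $k$-partition is affordable.

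\begin{corollary}\label{cor:aps}
The allocation of Theorem~\ref{thm:main} satisfies $v_i(A_i)\ge(\phi-1)\,\mathrm{APS}_i(n',M')$ whenever $i\in N'\subseteq N$.
\end{corollary}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:price} with $\theta=\phi$ and with $\mathrm{APS}_i$ in place of $\mu_i$. For the prices $p$ defined there, take $Q$ to be a most valuable set of price at most $p(M')/n'$. Then $p(Q)<1+y$ and $v(Q)\ge\mathrm{APS}_i(n',M')$, which are the only properties of $Q$ that the proof uses.
\end{proof}

\section{Discussion}

The three cases at the end of Lemma~\ref{lem:price} show where the constants come from. Parts with no marked good give $1+y$, which is $1+1/\theta$ in the worst case for an agent outside $R$. Late pairs give $\theta$, and early pairs give only $3/2$. The golden ratio balances the first two bounds, and \citet{AKMS26} show that no choice of $\theta$ does better for this algorithm as $n$ grows. We have not revisited their results for top-$n$ instances or for three agents, which use other algorithms. It would be interesting to know whether the $2/3$-\gmms{} guarantee of \citet{AKS26} can be attained together with $2/3$-\efx.

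\appendix
\section{Envy-Cycle-Elimination}\label{app:ece}

\begin{proof}[Proof of Lemma~\ref{lem:ece}]
If every agent is envied, the envy graph has a cycle. Rotating along it leaves the collection of bundles unchanged and strictly improves every agent on the cycle, so the number of envy edges drops. Thus fewer than $n^2$ rotations precede each insertion of a good, and the procedure takes polynomial time. Neither operation lowers any agent's value for her own bundle.

A bundle that never receives a good is a bundle of $\cS$. For any other bundle $B$, let $g$ be the last good it received. Nobody envied the holder of $B\setminus\{g\}$ at that moment. So each agent $i$ valued $B\setminus\{g\}$ at most as much as the bundle she then held, and hence at most $v_i(A_i)$.
\end{proof}

\end{document}
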